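\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\operatorname{\mathsf{P}}}
\newcommand{\E}{\operatorname{\mathsf{E}}}
\newcommand{\Var}{\operatorname{\mathsf{Var}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\vp}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tod}{\Rightarrow}

\begin{document}

\title{The chi-square approximation to Hotelling's statistic\\ for asymmetric random vectors:\\ exact conditions and exact rates}
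\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X,X_1,X_2,\dots$ be independent identically distributed random vectors in $\R^d$, with no symmetry or moment assumptions. It is proved that the multivariate Student statistic is asymptotically standard normal, and that Hotelling's statistic is asymptotically $\chi^2_d$, if and only if $X$ belongs to the generalized domain of attraction of the normal law and has zero mean. This was established by Gin\'e, G\"otze and Mason (1997) for $d=1$, and by Gin\'e and G\"otze (2004) for symmetric $X$.

More is true. For every sample size and every distribution, a smooth distance between the self-normalized form of Hotelling's statistic and $\chi_d^2$ is determined up to a factor depending only on $d$. The proofs rest on an exact inequality: the mean of this statistic is never less than the mean rank of the sample, and the excess is a sum of squares which measures the asymmetry of $X$.
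\end{abstract}

\noindent\emph{AMS subject classifications:} Primary 60F05, 60E15; secondary 62H10, 62E17, 60G51.

\noindent\emph{Keywords:} self-normalized sums, Hotelling's statistic, $t$ statistic, asymmetry, generalized domain of attraction, rates of convergence.

\tableofcontents

\section{Introduction}\label{intro}

Let $X,X_1,X_2,\dots$ be independent identically distributed (i.i.d.) random vectors in $\R^d$, and put
\[
S_n:=\sum_{i=1}^nX_i,\qquad V_n:=\sum_{i=1}^nX_iX_i^\top,\qquad
\hat\Sigma_n:=\frac{V_n-S_nS_n^\top/n}{n-1}.
\]
The multivariate Student statistic, Hotelling's statistic, and the self-normalized form of the latter are
\[
t_n:=(n\hat\Sigma_n)^{-1/2}S_n,\qquad T_n^2:=|t_n|^2,\qquad R_n^2:=S_n^\top V_n^{-1}S_n.
\]
Each of them is given the value $\infty$ when the matrix to be inverted is singular. If $\hat\Sigma_n$ is nonsingular, which happens exactly when $R_n^2<n$, then
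\begin{equation}\label{eq:T-R}
T_n^2=\frac{(n-1)R_n^2}{n-R_n^2}.
\end{equation}
Throughout, $Z\sim N(0,I)$ in $\R^d$, $\chi_d^2:=|Z|^2$, and $\tod$ denotes convergence in distribution.

For nonsingular $V_n$, the matrix $\Pi:=(X_i^\top V_n^{-1}X_j)_{i,j\le n}$ is an orthogonal projection of rank $d$, and $R_n^2$ is the sum of its entries. Efron (1969) \cite{efron} and Eaton and Efron (1970) \cite{eaton-efron} exploited the fact that, for \emph{symmetric} $X$, this sum is distributed as $\vp^\top\Pi\vp$, where $\vp$ is a vector of independent Rademacher random variables (r.v.'s), independent of $\Pi$. Building on Eaton (1970) \cite{eaton}, Pinelis (1994) \cite{pin94} proved that, for any nonrandom orthogonal projection $\Pi$ of rank $d$,
\begin{equation}\label{eq:pin94}
\P(\vp^\top\Pi\vp\ge x)\le\frac{2e^3}9\,\P(\chi_d^2\ge x)\quad\forall x\in\R.
\end{equation}
For such $\Pi$ one also has
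\begin{equation}\label{eq:symm}
\E\vp^\top\Pi\vp=d,\qquad \Var(\vp^\top\Pi\vp)=2d-2\sum_i\Pi_{ii}^2.
\end{equation}
Thus, under symmetry, the chi-square law controls the tails of $R_n^2$, and it is a good approximation exactly when the leverages $\Pi_{ii}$ are small.

The present paper takes its question from Pinelis \cite{asymm}: what remains of this theory without symmetry? In \cite[Section~3.2]{asymm}, analogues of \eqref{eq:pin94} are given for $d=1$ and asymmetric summands. For that purpose the statistic is modified by means of a reciprocating function, which depends on the distribution of $X$. Here the classical statistic is kept, in any dimension, and we find exactly when, and how well, its chi-square calibration works.

For $d=1$, the qualitative part of this problem was raised by Logan, Mallows, Rice and Shepp (1973) \cite{logan} and solved by Gin\'e, G\"otze and Mason (1997).

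\begin{theorem}\label{th:GGM}
\emph{\cite{ggm}}\ Let $d=1$. Then $S_n/\sqrt{V_n}\tod N(0,1)$ if and only if $X$ is in the domain of attraction of the normal law and $\E X=0$.
\end{theorem}

Still for $d=1$, Chistyakov and G\"otze \cite{chist} treated the other limit laws, and Mason \cite{mason} studied triangular arrays. Bentkus and G\"otze \cite{bent-goetze} obtained a Berry--Esseen bound, and Hall and Wang \cite{hall-wang} found the exact rate of convergence within the domain of attraction of the normal law.

For general $d$, one says that $X$ is in the \emph{generalized domain of attraction of the normal law}, $X\in\mathrm{GDOAN}$, if $A_n(S_n-b_n)\tod Z$ for some nonrandom matrices $A_n$ and vectors $b_n$. This class was characterized by Hahn and Klass \cite{hahn-klass}, and in terms of leverages by Maller \cite{maller}. Its members have finite means. One half of Theorem~\ref{th:GGM} is known to extend.

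\begin{theorem}\label{th:direct}
\emph{\cite{sepanski,vmk}}\ If $X\in\mathrm{GDOAN}$ and $\E X=0$, then $t_n\tod Z$.
\end{theorem}

Gin\'e and G\"otze (2004) \cite{gine-goetze} proved the converse for symmetric $X$, where \eqref{eq:symm} is available. Martsynyuk (2013) \cite{marts} proved it under another restriction on the distribution of $X$. The general converse appears to have remained open. It is not a direct consequence of Theorem~\ref{th:GGM}, since the limit law of $t_n$ gives no immediate access to the limit laws of the Student statistics of the projections $\ip\theta X$.

This converse is proved below, as a consequence of a two-sided bound valid for all distributions and all sample sizes. The plan of comparing the second and fourth moments of $R_n$ with their values under symmetry is that of \cite{ggm}. In dimension one, the cross terms can be handled by the formula $1/V_n=\int_0^\infty\prod_ie^{-tX_i^2}\,dt$. For matrices the exponential does not factor. Its place is taken here by an expansion of $\Pi_{ij}$ as a positive definite kernel; see Lemma~\ref{lem:key}.

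\section{Statements of main results and discussion}\label{results}

\begin{theorem}\label{th:main}
For any random vector $X$ in $\R^d$, conditions \emph{(I)--(IV)} below are equivalent.
\begin{enumerate}[\upshape(I)]
\item $t_n\tod Z$.
\item $T_n^2\tod\chi_d^2$.
\item $\limsup_n\P(T_n^2\ge x)\le\P(\chi_d^2\ge x)$ for all real $x$.
\item $X\in\mathrm{GDOAN}$ and $\E X=0$.
\end{enumerate}
\end{theorem}

Condition (III) is the asymptotic form of \eqref{eq:pin94} with the constant factor $1$. So, if Hotelling's test is asymptotically conservative at every level, then it is asymptotically exact, and this happens only in case (IV).

To state the quantitative result, for $x\in\R^d$ let
\[
c(x):=\frac1{\sqrt{1+|x|^2}},\qquad u(x):=c(x)\,x,\qquad\text{so that}\quad c(x)^2+|u(x)|^2=1.
\]

\begin{definition}\label{def:stand}
Let $\la\ge1$. A nonsingular matrix $A$ is \emph{$\la$-standardizing} for the pair $(X,n)$ if
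\begin{equation}\label{eq:stand}
n\E\,u(AX)\,u(AX)^\top=\la I.
\end{equation}
Given such a matrix, put
\[
m:=n\E\frac{AX}{1+|AX|^2},\qquad \ell:=n\E|u(AX)|^4.
\]
If a $1$-standardizing matrix exists, choose any one and let
\[
\eta:=\eta(X,n):=\min(1,\,|m|^2+\ell).
\]
Otherwise let $\eta:=1$.
\end{definition}

Equation \eqref{eq:stand} is of the type that defines the scatter functionals of Kent and Tyler \cite{kent-tyler}; for its solvability see Lemma~\ref{lem:stand}. The vector $m$ is a truncated noncentrality parameter, and $\ell$ is a truncated Lyapunov ratio of order four. Both are finite for every distribution.

Consider the distances
\[
\zeta:=\sup_F|\E F(R_n^2)-\E F(\chi_d^2)|,\qquad
\K:=\sup_{x\in\R}|\P(R_n^2\le x)-\P(\chi_d^2\le x)|.
\]
Here $F$ ranges over the compactly supported functions in $C^6([0,\infty))$ with $|F^{(j)}|\le1$ for $j=0,\dots,6$, and $F(\infty):=0$. Along any sequence of pairs $(X,n)$, either distance tends to $0$ if and only if $R_n^2\tod\chi_d^2$.

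\begin{theorem}\label{th:rate}
There is a finite constant $C_d$, depending only on $d$, such that for every random vector $X$ in $\R^d$ and every natural $n$
\begin{equation}\label{eq:rate}
\eta/C_d\le\zeta\le C_d\,\eta\qquad\text{and}\qquad \eta/C_d\le\K.
\end{equation}
\end{theorem}

The main content of \eqref{eq:rate} is in the lower bounds. They show that bias, skewness and heavy tails can never offset one another so as to imitate the chi-square law, even at one specially chosen sample size.

\begin{remark}\label{rem:1/n}
For $\la=1$ one has $n\E|u(AX)|^2=d$, whence $\ell\ge d^2/n$. So, neither distance is ever of smaller order than $1/n$. The upper bound in \eqref{eq:rate} cannot hold for $\K$: for a Rademacher r.v.\ $X$, one has $\eta\asymp1/n$ and $\K\asymp1/\sqrt n$. The proof gives no explicit value of $C_d$, and the case of growing dimension is not treated here.
\end{remark}

The following exact inequality underlies both theorems. In it, $V_n^+$ is the Moore--Penrose inverse of $V_n$.

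\begin{theorem}\label{th:mean}
For every random vector $X$ in $\R^d$ and every $n\ge2$,
\begin{equation}\label{eq:mean}
\E\,S_n^\top V_n^+S_n\ge\E\rank V_n.
\end{equation}
If $X$ is not concentrated on a proper linear subspace and $n\ge d+2$, then equality holds if and only if $X$ is symmetric.
\end{theorem}

Thus, the first identity in \eqref{eq:symm} characterizes symmetry. This suggests the proof of Theorem~\ref{th:main}: a correct mean forces approximate symmetry, and then a correct variance forces small leverages.

\begin{remark}\label{rem:ridge}
In the setting of Theorem~\ref{th:rate}, moments of $R_n^2$ cannot be used as they stand. Let $d=1$, and let $X$ equal each of $\pm1$ with probability $\frac{\ln n}{4n}$ and equal $n^{-2}$ otherwise. Then $R_n^2\tod\chi_1^2$. However, all the $X_i$'s equal $n^{-2}$ with probability $\sim n^{-1/2}$, and then $R_n^2=n$; so, $\E R_n^2\to\infty$. For this reason $V_n$ will be replaced in the proofs by $\rho I+V_n$, after standardization.
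\end{remark}

All the results are proved in Section~\ref{proofs}.

\section{Applications}\label{appls}

\subsection{Rates of convergence under finite variance}

\begin{corollary}\label{cor:rates}
Let $X$ have zero mean and a finite nonsingular covariance matrix. Then, as $n\to\infty$,
\[
\zeta\asymp\eta\asymp\tfrac1n\E\min(|X|^4,n^2).
\]
\end{corollary}

In particular, for such $X$ and $0<\beta<1$, one has $\zeta=O(n^{-\beta})$ if and only if $\P(|X|>t)=O(t^{-2-2\beta})$. Also, $\zeta=O(1/n)$ if and only if $\E|X|^4<\infty$. By \eqref{eq:rate}, the same conditions are necessary for the corresponding rates in the distance $\K$.

\subsection{Triangular arrays and L\'evy processes}

Since \eqref{eq:rate} is uniform, the distribution may change with the sample size, and convergence may be assumed only along a subsequence.

\begin{corollary}\label{cor:arrays}
Along any sequence of pairs $(X,n)$ in a fixed dimension $d$, the following are equivalent:
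\emph{(i)} $R_n^2\tod\chi_d^2$;
\emph{(ii)} $\eta\to0$;
\emph{(iii)} $(AS_n,\,AV_nA^\top)\tod(Z,I)$ for some nonrandom matrices $A$ depending on the pair.
\end{corollary}

\begin{corollary}\label{cor:levy}
Let $Y$ be a L\'evy process in $\R^d$ with quadratic variation matrix $[Y]$, and let $(\tau_k)$ be any sequence of positive numbers. If
\[
Y_{\tau_k}^\top[Y]_{\tau_k}^{-1}Y_{\tau_k}\tod\chi_d^2,
\]
then $A_kY_{\tau_k}\tod Z$ for some nonrandom matrices $A_k$. In particular, $Y_1^\top[Y]_1^{-1}Y_1$ has the $\chi_d^2$ distribution only if $Y$ is a nondegenerate Brownian motion without drift.
\end{corollary}

\section{Proofs}\label{proofs}

\subsection{Lemmas, and proofs of the theorems and corollaries}\label{proofs1}

We first state the lemmas and derive the results of Sections~\ref{results} and \ref{appls} from them. The lemmas are proved in Subsection~\ref{proofs2}.

The letter $C$ denotes finite constants depending only on $d$; any other dependence is shown by a subscript. The Euclidean norm of a vector, matrix or tensor is $|\cdot|$, the operator norm is $\|\cdot\|$, and $\preceq$ is the usual order on symmetric matrices.

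Given $\rho>0$, let
\[
W_k:=\rho I+V_k,\qquad Q_k:=S_k^\top W_k^{-1}S_k,\qquad P_{ij}:=X_i^\top W_n^{-1}X_j\quad(i,j\le n).
\]
Then $0\preceq P\preceq I$, $\tr P=d-\rho\tr W_n^{-1}$, and $Q_n=\sum_{i,j}P_{ij}\le R_n^2$. Put
\[
D_n:=\sum_{i\ne j}P_{ij}=Q_n-d+\rho\tr W_n^{-1},\qquad
\Delta_n:=\E D_n,\qquad L:=\E\sum_iP_{ii}^2.
\]
For a nonrandom positive definite matrix $W$, write $x=W^{-1/2}X$ and define
\[
M_j(W):=\E\,c(x)\,u(x)^{\otimes(2j+1)},\qquad
\delta(W):=\sum_{j\ge0}|M_j(W)|^2,\qquad
\gamma_k(W):=\E|u(x)|^k.
\]

\begin{lemma}\label{lem:key}
For $n\ge2$ one has $\E(P_{n-1,n}\mid X_1,\dots,X_{n-2})=\delta(W_{n-2})$, and hence
\begin{equation}\label{eq:key}
\Delta_n=n(n-1)\E\delta(W_{n-2})\ge0.
\end{equation}
The conditional identity also holds for $\rho=0$ on the event that $V_{n-2}$ is nonsingular. Moreover, $\delta(W)\le|M_0(W)|^2+\gamma_3(W)^2$.
\end{lemma}

The next lemma replaces the second identity in \eqref{eq:symm}. Its point is that the error due to asymmetry is controlled by the same tensors $M_j$.

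\begin{lemma}\label{lem:second}
For $n\ge2$ one has $2L\le2d-\E D_n^2+\Err$, where the number $\Err$ satisfies both
\begin{align}
|\Err|&\le C\,\Delta_{n+1}^{1/2}\,\big(\E(1+Q_{n-1})^3\big)^{1/2}\quad\text{and}\label{eq:err1}\\
|\Err|&\le C\,n^2\E\,(1+Q_{n-2})\big(\delta(W_{n-2})+\gamma_4(W_{n-2})^2\big).\label{eq:err2}
\end{align}
\end{lemma}

\begin{lemma}\label{lem:stand}
\emph{(Cf.\ \cite{kent-tyler}.)} If $n\P(\ip\theta X\ne0)>\la d$ for all $\theta\ne0$, then a $\la$-standardizing matrix exists.
\end{lemma}

The statistic $R_n^2$ and the leverages $\Pi_{ii}$ do not change when $X$ is replaced by $AX$ with $A$ nonsingular. We say that $X$ is \emph{$\la$-standardized} if \eqref{eq:stand} holds with $A=I$. In that case $m$, $\ell$ and (for $\la=1$) $\eta$ refer to $A=I$, and we write $u_i:=u(X_i)$, $c_i:=c(X_i)$, and $G_k:=\sum_{i\le k}u_iu_i^\top$.

\begin{lemma}\label{lem:basic}
Let $X$ be $\la$-standardized, and let $k\le2n$. Then:
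\begin{enumerate}[\upshape(i)]
\item $Q_k^{1/2}\le\|W_k^{-1}\|^{1/2}\,\big|\sum_{i\le k}c_iu_i\big|+(\tr G_k)^{1/2}$;
\item each moment of $\big|\sum_{i\le k}c_iu_i-\frac kn\,m\big|$ and of $\tr G_k$ is bounded by a constant depending only on its order and on $\la d$;
\item $V_k\succeq G_k$, $\ \E|G_k-\frac kn\la I|^2\le\frac kn\,\ell$, and $\ell\le\la d$;
\item $n\P(|X|>a)\le2\la d/a^2$ for $0<a\le1$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:qual}
Suppose that, along a sequence of pairs $(X,n)$, one has $n\to\infty$ and $R_n^2\tod\Lambda$ for a finite r.v.\ $\Lambda$. Then $\E\Lambda\ge d$. If $\Lambda$ has the $\chi_d^2$ distribution, then $1$-standardizing matrices $A$ eventually exist and, for any choice of them,
\[
\eta\to0\qquad\text{and}\qquad(AS_n,\,AV_nA^\top)\tod(Z,I).
\]
\end{lemma}

When the limit is $\chi_d^2$, the condition $n\to\infty$ holds automatically, because $R_n^2\in[0,n]\cup\{\infty\}$.

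The remaining lemmas are needed only for the exact rate. In them we assume that
\begin{equation}\label{eq:small}
X\text{ is $1$-standardized},\qquad\eta\le\tfrac1{16},\qquad\rho=\eta^2.
\end{equation}
Then $\eta=|m|^2+\ell$ and, by Remark~\ref{rem:1/n}, $n\ge1/\eta\ge16$. Put $\omega:=\max(1,\|W_{n-2}^{-1}\|)$. For $\tau\in[-1,1]$, let $X^\tau$ be the product of $X$ and an independent random sign with mean $\tau$.

\begin{lemma}\label{lem:small}
Assume \eqref{eq:small}.
\begin{enumerate}[\upshape(i)]
\item $\E(\omega+Q_{n-2}+Q_n)^p\le C_p$ for all natural $p$. The same holds for samples from $X^\tau$, with the same $\rho$.
\item For $W=W_{n-2}$ one has $n\gamma_4(W)\le\omega^2\ell$, $\ n^2\delta(W)\le C\omega^3\eta$, and
\[
n\gamma_3(W)+|nM_0(W)-W^{-1/2}m|\le C\omega^{3/2}\ell^{1/2}.
\]
\item $L\le C\ell$ and $\eta\le C(\Delta_n+L)$.
\item If $|F|\le1$ and $|F'|\le1$, then $|\E F(R_n^2)-\E F(Q_n)|\le C\eta^2$.
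\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:upper}
Assume \eqref{eq:small}. If $F\in C^6([0,\infty))$ and $|F^{(j)}(x)|\le(1+x)^3$ for $x\ge0$ and $j=0,\dots,6$, then $|\E F(Q_n)-\E F(\chi_d^2)|\le C\eta$.
\end{lemma}

\begin{lemma}\label{lem:lower}
There is $\eta_0\in(0,\frac1{16}]$, depending only on $d$, such that $\eta\le\eta_0$ implies $\eta\le C\min(\zeta,\K)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The implications (I)$\implies$(II)$\implies$(III) are immediate, and (IV)$\implies$(I) is Theorem~\ref{th:direct}.

(III)$\implies$(IV):\quad By (III), the sequence $(T_n^2)$ is asymptotically tight. By \eqref{eq:T-R}, so is $(R_n^2)$, and the two sequences have the same limit laws. Any such limit $\Lambda$ is stochastically dominated by $\chi_d^2$, whereas $\E\Lambda\ge d=\E\chi_d^2$ by Lemma~\ref{lem:qual}. Hence $\Lambda$ has the $\chi_d^2$ distribution, and so $R_n^2\tod\chi_d^2$.

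Using Lemma~\ref{lem:qual} again, we get $(A_nS_n,A_nV_nA_n^\top)\tod(Z,I)$, so that $X\in\mathrm{GDOAN}$. For $\theta\ne0$, let $\theta_n$ be the unit vector in the direction of $(A_n^\top)^{-1}\theta$. Then
\[
\frac{\ip\theta{S_n}}{\sqrt{\theta^\top V_n\theta}}
=\frac{\ip{\theta_n}{A_nS_n}}{\sqrt{\theta_n^\top A_nV_nA_n^\top\theta_n}}\tod N(0,1),
\]
and Theorem~\ref{th:GGM} yields $\E\ip\theta X=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rate}]
If $\eta\le\frac1{16}$, then $\zeta\le C\eta$ by Lemmas~\ref{lem:small}(iv) and \ref{lem:upper}. Otherwise, $\zeta\le2\le32\eta$.

If one of the lower bounds failed for every $C_d$, there would be a sequence of pairs $(X,n)$ with $\min(\zeta,\K)/\eta\to0$. Since $\eta\le1$, along this sequence $R_n^2\tod\chi_d^2$. Then $\eta\to0$ by Lemma~\ref{lem:qual}, and this contradicts Lemma~\ref{lem:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mean}]
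As $\rho\downarrow0$, the matrix $P$ converges boundedly to the orthogonal projection $\Pi:=(X_i^\top V_n^+X_j)$, whose trace is $\rank V_n$. By Lemma~\ref{lem:key}, $\E(\Pi_{n-1,n}\mid X_1,\dots,X_{n-2})$ is nonnegative, and it equals $\delta(V_{n-2})$ when $V_{n-2}$ is nonsingular. The difference of the two sides of \eqref{eq:mean} is $n(n-1)\E\Pi_{n-1,n}$. So it is nonnegative, and it vanishes for symmetric $X$.

Under the additional assumptions, $V_{n-2}$ is nonsingular with positive probability. Equality then gives $\delta(W)=0$ for some positive definite $W$. Consider the law of $u(W^{-1/2}X)$, weighted by the density $u\mapsto\sqrt{1-|u|^2}$. This measure has bounded support and all its moments of odd order vanish, so it is symmetric. The density is even and positive on the open unit ball, and the map $x\mapsto u(W^{-1/2}x)$ is odd and injective. Hence $X$ is symmetric.
\end{proof}

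\begin{proof}[Proof of Corollary~\ref{cor:rates}]
One may assume that the covariance matrix is $I$. Then $V_n/n\to I$ in probability and $R_n^2\tod\chi_d^2$. By Lemma~\ref{lem:qual}, $nAA^\top\to I$. Hence $\ell\asymp\frac1n\E\min(|X|^4,n^2)$. Since $\E X=0$, we have $m=-n\E|u(AX)|^2AX$, and so $|m|^2\le\ell\cdot n\E|AX|^2=O(\ell)$. Now apply Theorem~\ref{th:rate}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:arrays}]
Theorem~\ref{th:rate} gives (i)$\iff$(ii), Lemma~\ref{lem:qual} gives (i)$\implies$(iii), and the continuous mapping theorem gives (iii)$\implies$(i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:levy}]
Take as the sample the increments of $Y$ over $n$ equal parts of $[0,\tau_k]$. Then $S_n=Y_{\tau_k}$, and $V_n\to[Y]_{\tau_k}$ in probability as $n\to\infty$. Hence $R_n^2\tod\chi_d^2$ if $n=n_k$ grows fast enough, and Corollary~\ref{cor:arrays} applies.

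Now let $\tau_k\equiv1$. Since $A_kY_1\tod Z$, the vector $Y_1$ is not concentrated on a proper linear subspace. Tightness then implies that the $A_k$'s are bounded. For a limit point $A$ of them, $AY_1$ is standard normal. So $Y_1$ is a centered nondegenerate normal vector.
\end{proof}

\subsection{Proofs of the lemmas}\label{proofs2}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Condition on $X_1,\dots,X_{n-2}$. Put $W:=W_{n-2}$, $x:=W^{-1/2}X_n$, $y:=W^{-1/2}X_{n-1}$, and
\[
u:=u(x),\quad v:=u(y),\quad c:=c(x),\quad c':=c(y),\quad\kappa:=\ip uv.
\]
Let $B$ be the $d\times2$ matrix with columns $x$ and $y$, and let $N:=(I+BB^\top)^{-1}=W^{1/2}W_n^{-1}W^{1/2}$. One has
\[
(I+B^\top B)^{-1}=\frac1{1-\kappa^2}\begin{pmatrix}c^2&-cc'\kappa\\-cc'\kappa&c'^2\end{pmatrix}.
\]
Also, $NB=B(I+B^\top B)^{-1}$, $\ N=I-NBB^\top$, and $B^\top NB=I-(I+B^\top B)^{-1}$. Therefore,
\begin{equation}\label{eq:N}
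\begin{gathered}
Nx=\frac{c\,(u-\kappa v)}{1-\kappa^2},\qquad Ny=\frac{c'(v-\kappa u)}{1-\kappa^2},\\
N=I-\frac{uu^\top+vv^\top-\kappa(uv^\top+vu^\top)}{1-\kappa^2},
\end{gathered}
\end{equation}
and
\begin{equation}\label{eq:kernel}
P_{n-1,n}=y^\top Nx=\frac{cc'\kappa}{1-\kappa^2}
=\sum_{j\ge0}\big\langle c\,u^{\otimes(2j+1)},\,c'v^{\otimes(2j+1)}\big\rangle.
\end{equation}
Since $1-\kappa^2\ge\max(c^2,c'^2)\ge cc'$, the sum of the absolute values of the terms is at most $1$. As $x$ and $y$ are conditionally i.i.d., termwise integration gives $\delta(W)$. The terms with $j\ge1$ contribute to \eqref{eq:kernel} at most $|\kappa|^3\le|u|^3|v|^3$, which gives the last assertion. Only the invertibility of $W$ was used.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
Let $\sum^*$ denote summation over pairwise distinct indices. Expanding the square, we get $\E D_n^2=2\E\sum^*P_{ij}^2+\Err$, where
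\[
\Err:=4\E\sum\nolimits^*P_{ik}P_{kj}+\E\sum\nolimits^*P_{ij}P_{kl}.
\]
Since $\sum^*P_{ij}^2=\tr P^2-\sum_iP_{ii}^2\le d-\sum_iP_{ii}^2$, it remains to estimate $\Err$. In each of its terms, the indices $i$ and $j$ occur exactly once.

To prove \eqref{eq:err1}, use exchangeability to set $i=n$. Then $\Err=n\E Y_1$, where
\[
Y_1:=4\sum\nolimits^*P_{nk}P_{kj}+\sum\nolimits^*P_{nj}P_{kl}\qquad(j,k,l\le n-1).
\]
Let $z_j:=W_{n-1}^{-1/2}X_j$, $u:=u(z_n)$, and $c:=c(z_n)$. Since $(I+z_nz_n^\top)^{-1}=I-uu^\top$,
\[
P_{nj}=c\,\ip u{z_j},\qquad P_{kl}=\ip{z_k}{z_l}-\ip u{z_k}\ip u{z_l}.
\]
Thus $Y_1=c\,p(u)$, where $p$ is an odd polynomial of degree at most $3$. Its coefficients are fixed linear combinations of entries of the tensors $\sum^*z_k\otimes z_k\otimes z_j$ and $\sum^*z_j\otimes z_k\otimes z_l$. By inclusion--exclusion, these tensors are expressed through the sums of $z_j$, $z_j^{\otimes2}$ and $z_j^{\otimes3}$ over $j\le n-1$. Here $|\sum z_j|^2=Q_{n-1}$, $\sum|z_j|^2\le d$, and $|z_j|\le1$. So, the coefficients of $p$ are bounded by $C(1+Q_{n-1})^{3/2}$, and
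\[
|\E(Y_1\mid X_1,\dots,X_{n-1})|\le C(1+Q_{n-1})^{3/2}\,\delta(W_{n-1})^{1/2}.
\]
Now \eqref{eq:err1} follows by the Cauchy--Schwarz inequality, because $n^2\E\delta(W_{n-1})\le\Delta_{n+1}$ by \eqref{eq:key}.

To prove \eqref{eq:err2}, set $i=n$ and $j=n-1$. Use the notation of the proof of Lemma~\ref{lem:key}, and now let $z_k:=W_{n-2}^{-1/2}X_k$. Then $\Err=n(n-1)\E Y_2$, where
\[
Y_2:=4\sum_k\ip{z_k}{Nx}\ip{z_k}{Ny}+P_{n-1,n}\sum\nolimits^*z_k^\top Nz_l\qquad(k,l\le n-2).
\]
The rows of $P$ have norm at most $1$, and $0\preceq N\preceq I$. Hence $|Y_2|\le4+d+Q_{n-2}$. By \eqref{eq:N} and \eqref{eq:kernel},
\[
(1-\kappa^2)^2\,Y_2=cc'\,q(u,v),
\]
where the polynomial $q$ is odd and of degree at most $3$ in each of $u$ and $v$, with coefficients bounded by $C(1+Q_{n-2})$. Since $(1-\kappa^2)^2(1+2\kappa^2)=1-3\kappa^4+2\kappa^6$,
\[
Y_2=cc'(1+2\kappa^2)\,q(u,v)+(3\kappa^4-2\kappa^6)\,Y_2.
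\]
The conditional expectation of the first summand is a linear combination of products of two entries of $M_0,M_1,M_2$, evaluated at $W_{n-2}$. So its absolute value is at most $C(1+Q_{n-2})\,\delta(W_{n-2})$. The second summand is at most $C(1+Q_{n-2})|u|^4|v|^4$ in absolute value. This proves \eqref{eq:err2}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stand}]
On positive definite matrices $B$, consider the smooth function
\[
\Phi(B):=n\E\ln\frac{1+X^\top BX}{1+|X|^2}-\la\ln\det B.
\]
Let $H\ne0$ be a symmetric matrix, with largest eigenvalue $h$ and a corresponding eigenvector $\theta$. The function $t\mapsto\Phi(e^{tH})$ vanishes at $0$. It is convex, since the logarithm of a sum of exponentials is convex. By dominated convergence,
\[
\lim_{t\to\infty}\Phi(e^{tH})/t\ge n\max(h,0)\,\P(\ip\theta X\ne0)-\la\tr H.
\]
The right-hand side is positive: if $h>0$, use $\tr H\le dh$; if $h\le0$, then $\tr H<0$.

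So, for each $H$ with $|H|=1$ there is $t>0$ with $\Phi(e^{tH})>0$. This inequality persists in a neighborhood of $H$ and, by convexity, for all larger $t$. By compactness of the unit sphere, the set $\{\Phi\le0\}$ is compact. Hence $\Phi$ has a minimizer $B$. The gradient vanishes there, that is,
\[
n\E\frac{XX^\top}{1+X^\top BX}=\la B^{-1}.
\]
Take $A:=B^{1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
One has $X_i=c_iu_i+|u_i|^2X_i$. Also, $|W_k^{-1/2}\sum_{i\le k}a_iX_i|^2\le\sum_{i\le k}a_i^2$ for all real $a_i$. Taking $a_i=|u_i|^2\le|u_i|$ gives (i).

Assertion (ii) follows from Rosenthal's inequality, since the summands are independent and bounded by $1$, and $k\E|u_1|^2\le2\la d$. Assertion (iii) follows from $X_iX_i^\top\succeq u_iu_i^\top$, independence, and $|u_iu_i^\top|^2=|u_i|^4\le|u_i|^2$. Assertion (iv) is Markov's inequality, since $|X|>a$ implies $|u(X)|^2>a^2/2$.
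\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:qual}]
For $\theta\ne0$ we have $\P(\ip\theta X=0)^n\le\P(R_n^2=\infty)\to0$. Hence $\inf_{\theta\ne0}n\P(\ip\theta X\ne0)\to\infty$. By Lemma~\ref{lem:stand}, for each fixed $\la\ge1$ we may assume that, eventually, $X$ is $\la$-standardized. Take $\rho=1$.

\emph{Step 1: for each fixed $\la$, the vectors $m$ are bounded.}\quad
By Lemma~\ref{lem:basic}(iv), the probability of the event $\Omega:=\{\max_{i\le n}|X_i|\le1\}$ is eventually bounded away from $0$. Given $\Omega$, the $X_i$'s are i.i.d., and $n\E\big(|X|^2\,\big|\,|X|\le1\big)=O(1)$. So, given $\Omega$, both $\tr V_n$ and $S_n-m'$ are tight, where $m':=n\E\big(X\,\big|\,|X|\le1\big)$. Since $R_n^2$ is tight and $|S_n|^2\le R_n^2\tr V_n$ whenever $R_n^2<\infty$, the vectors $m'$ are bounded. It remains to observe that
\[
\big|m-m'\P(|X|\le1)\big|\le n\E|u(X)|^2+n\P(|X|>1)\le3\la d.
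\]

\emph{Step 2: $\E\Lambda\ge d$.}\quad
By Step~1 and Lemma~\ref{lem:basic}(i)--(ii), for fixed $\la$ each moment of $Q_{n-1}$, $Q_n$ and $Q_{n+1}$ is bounded along the sequence. As $Q_n\le R_n^2$, uniform integrability gives
\begin{equation}\label{eq:limsup}
\limsup\E Q_n^p\le\E\Lambda^p\quad\forall p\ge1.
\end{equation}
By Lemma~\ref{lem:basic}(iii) and Chebyshev's inequality, $V_n\succeq\frac\la2I$ with probability at least $1-4d/\la$. On that event,
\begin{equation}\label{eq:good}
R_n^2\le\big(1+\tfrac2\la\big)Q_n,\qquad
\Pi_{ii}\le\big(1+\tfrac2\la\big)P_{ii},\qquad
\tr W_{n+1}^{-1}\le\tr W_n^{-1}\le\tfrac{2d}\la.
\end{equation}
Also, $\tr W_n^{-1}\le d$ always. By \eqref{eq:key},
\[
\E Q_n\ge d-\E\tr W_n^{-1}\ge d-C/\la.
\]
Combine this with \eqref{eq:limsup} and let $\la\to\infty$.

From now on, $\Lambda$ has the $\chi_d^2$ distribution.

\emph{Step 3: $\max_i\Pi_{ii}\to0$ in probability.}\quad
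Write $a\approx b$ if $\limsup|a-b|$, taken along the sequence for fixed $\la$, tends to $0$ as $\la\to\infty$. By \eqref{eq:good}, for every $K>0$
\[
\E Q_n^p\ge\big(1+\tfrac2\la\big)^{-p}\E\min(R_n^{2p},K)-4dK/\la.
\]
Together with \eqref{eq:limsup}, this gives $\E Q_n^p\approx\E\Lambda^p$.

The same holds for $Q_{n\pm1}$. Indeed, for $k\in\{n-1,n\}$,
\[
Q_{k+1}=(s+x)^\top(I+xx^\top)^{-1}(s+x),\qquad s:=W_k^{-1/2}S_k,\quad x:=W_k^{-1/2}X_{k+1}.
\]
Here $|s|^2=Q_k$ is tight, and $|x|\le|X_{k+1}|\to0$ in probability by Lemma~\ref{lem:basic}(iv). So $Q_{k+1}-Q_k\to0$ in probability, and uniform integrability applies.

In view of the last part of \eqref{eq:good}, it follows that
\[
\Delta_{n+1}\approx\E\Lambda-d=0,\qquad
\E D_n^2\approx\Var\Lambda=2d,\qquad
\E(1+Q_{n-1})^3\approx\E(1+\Lambda)^3.
\]
The constant in \eqref{eq:err1} does not depend on $\la$. So, Lemma~\ref{lem:second} yields $L\approx0$. By \eqref{eq:good}, for $a>0$
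\[
\P(V_n\text{ is singular or }\max\nolimits_i\Pi_{ii}>a)\le4d/\la+9L/a^2.
\]
The left-hand side does not depend on $\la$. Hence it tends to $0$.

\emph{Step 4: conclusion.}\quad
Now let $X$ be $1$-standardized, by any choice of the matrices $A$. Fix $a\in(0,1]$ and put $p_a:=\P(|X|>a)$, so that $np_a\le2d/a^2$. The events
\[
E_i:=\Big\{|X_i|>a,\ \ \max_{j\ne i}|X_j|\le a,\ \ \sum_{j\ne i}|X_j|^2\le8d\Big\}
\]
are disjoint. Eventually $p_a\le\frac12$, and then $n\E\big(|X|^2\,\big|\,|X|\le a\big)\le4d$. By Markov's inequality,
\[
\P\Big(\bigcup_iE_i\Big)\ge\tfrac12\,np_a(1-p_a)^{n-1},
\]
and $(1-p_a)^{n-1}$ is eventually bounded away from $0$. On $E_i$, if $V_n$ is nonsingular, the Cauchy--Schwarz inequality with $\theta=X_i/|X_i|$ gives
\[
\Pi_{ii}\ge\frac{\ip\theta{X_i}^2}{\theta^\top V_n\theta}\ge\frac{a^2}{a^2+8d}.
\]
So, Step~3 implies that $np_a\to0$. This holds for every $a\in(0,1]$. Hence $\max_i|X_i|\to0$ in probability, and $\ell\to0$ because $\ell\le a^2d+np_a$.

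By Lemma~\ref{lem:basic}(iii), $G_n\to I$ in probability. The differences
\[
V_n-G_n=\sum_i|X_i|^2u_iu_i^\top\qquad\text{and}\qquad S_n-\sum_ic_iu_i=\sum_i|u_i|^2X_i
\]
tend to $0$ in probability. The vector $\sum_ic_iu_i$ has mean $m$ and covariance matrix $I+O(\ell+|m|^2/n)$, and $n\E|c_1u_1|^4\le\ell$. By Step~1 and Lyapunov's central limit theorem, $(S_n-m,V_n)\tod(Z,I)$. Therefore, for any limit point $m_0$ of the vectors $m$, the r.v.\ $|Z+m_0|^2$ has the $\chi_d^2$ distribution. Comparing the means gives $m_0=0$. Thus $m\to0$, and both remaining assertions follow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
(i)\quad Let $k$ be a natural number with $n\ge2k+2$. Among the first $n-2$ observations, choose $k$ disjoint blocks of size at least $\frac n{2k}$ each. By Lemma~\ref{lem:basic}(iii) and Chebyshev's inequality, the sum of $X_iX_i^\top$ over a given block is $\succeq\frac1{4k}I$, except with probability at most $16k^2\ell$. By independence,
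\begin{equation}\label{eq:blocks}
\P\big(V_{n-2}\not\succeq\tfrac1{4k}I\big)\le(16k^2\eta)^k.
\end{equation}
Always $\omega\le\eta^{-2}$. So, the choice $k=2p$ gives $\E\omega^p\le C_p$ if $n\ge4p+2$. For smaller $n$, use $\omega\le\eta^{-2}\le n^2$.

The bounds on $Q_{n-2}$ and $Q_n$ now follow from Lemma~\ref{lem:basic}(i)--(ii). Passing from $X$ to $X^\tau$ multiplies $m$ by $\tau$, and changes neither \eqref{eq:stand} nor the law of $\omega$.

(ii)\quad Fix $W$, and let $h:=X^\top W^{-1}X\le\omega|X|^2$. Then
\begin{equation}\label{eq:u-u}
|u(W^{-1/2}X)|^2=\frac h{1+h}\le\omega\,|u(X)|^2
\end{equation}
and
\[
\Big|\frac{W^{-1/2}X}{1+h}-\frac{W^{-1/2}X}{1+|X|^2}\Big|
=\frac{\sqrt h}{1+h}\cdot\frac{\big||X|^2-h\big|}{1+|X|^2}\le\omega^{3/2}|u(X)|^3.
\]
Moreover, $n\E|u(X)|^3\le\sqrt{d\ell}$. These inequalities and the last assertion of Lemma~\ref{lem:key} give (ii).

(iii)\quad Note that $P_{nn}=|u(W_{n-1}^{-1/2}X_n)|^2$, so that $L=n\E\gamma_4(W_{n-1})$. Since $W_{n-1}\succeq W_{n-2}$, part (i) and \eqref{eq:u-u} give $L\le C\ell$.

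Next, $\P(\max_i|X_i|>1)\le4\ell\le\frac14$ and $\P(\tr G_n>4d)\le\frac14$. Outside these two events, $\tr V_n\le8d$. Hence, with probability at least $\frac12$,
\[
\|W_{n-2}\|\le\|W_{n-1}\|\le9d.
\]
On this event $n\gamma_4(W_{n-1})\ge\ell/(9d)^2$, whence $\ell\le CL$. On the same event, by (ii),
\[
|m|^2\le9d\,|W_{n-2}^{-1/2}m|^2\le C\big(n^2\delta(W_{n-2})+\omega^3\ell\big).
\]
Taking expectations and using \eqref{eq:key}, we get $|m|^2\le C(\Delta_n+\ell)$. This proves (iii).

(iv)\quad By \eqref{eq:blocks} with $k=2$, one has $V_n\succeq\frac18I$ except with probability at most $C\eta^2$. On that event, $0\le R_n^2-Q_n\le8\rho\,Q_n$. Now use (i).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Let $g(\tau)$ be the value of $\E F(Q_n)$ for a sample from $X^\tau$. We compare $g(1)$ with $g(0)$, and then $g(0)$ with $\E F(\chi_d^2)$.

For a bounded function $f$ with even and odd parts $f_{\mathrm e}$ and $f_{\mathrm o}$, one has $\E f(X^\tau)=\E f_{\mathrm e}(X)+\tau\E f_{\mathrm o}(X)$. So, $g$ is a polynomial. It is even, because $Q_n$ is unchanged when all the observations change sign. Hence $|g(1)-g(0)|\le\max_{[0,1]}|g''|$. Furthermore,
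\begin{equation}\label{eq:g''}
g''(\tau)=n(n-1)\E\Psi_{\mathrm{oo}}\big(W^{-1/2}X_n,\,W^{-1/2}X_{n-1}\big).
\end{equation}
Here $W=W_{n-2}$ and $s:=W^{-1/2}S_{n-2}$ come from a sample from $X^\tau$, while $X_{n-1}$ and $X_n$ are independent copies of $X$. The function $\Psi_{\mathrm{oo}}$ is the part, odd in each of $x$ and $y$, of
\[
\Psi(x,y):=F\big((s+x+y)^\top(I+xx^\top+yy^\top)^{-1}(s+x+y)\big).
\]

For a bounded $C^3$ function $f$ on $\R^d$, let
\[
\|f\|_*:=\sup_{\R^d}|f|+\max_{1\le j\le3}\ \sup_{|x|\le1}|\nabla^jf(x)|.
\]
Then
\[
\big|f_{\mathrm o}(x)-\ip{\nabla f(0)}{c(x)u(x)}\big|\le C\|f\|_*\,|u(x)|^3\quad\forall x\in\R^d.
\]
For $|x|\le1$, this follows from Taylor's formula and the identity $x-c(x)u(x)=|u(x)|^2x$. For $|x|>1$, it holds because $|u(x)|^2>\frac12$. By Lemma~\ref{lem:small}(ii), for fixed $W$,
\begin{equation}\label{eq:odd}
n\,|\E f_{\mathrm o}(W^{-1/2}X)|\le C\|f\|_*\big(n|M_0(W)|+n\gamma_3(W)\big)\le C\|f\|_*\,\omega^{3/2}\eta^{1/2}.
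\end{equation}

To apply \eqref{eq:odd} in $x$ and then in $y$, we need the bound
\begin{equation}\label{eq:mixed}
|\nabla_x^j\nabla_y^k\Psi(x,y)|\le C(1+|s|)^{18}\qquad(0\le j,k\le3),
\end{equation}
where $|x|\le1$ unless $j=0$, and $|y|\le1$ unless $k=0$. The argument of $F$ never exceeds $(|s|+2)^2$, which settles the case $j=k=0$. If $|x|\le1$ and $|y|\le1$, the derivatives of that argument of orders up to $6$ are at most $C(1+|s|)^2$, and \eqref{eq:mixed} follows by the chain rule. If $k=0$ and $y$ is arbitrary, put $U:=(I+yy^\top)^{-1/2}$ and $\tilde s:=U(s+y)$. Then $\|U\|\le1$ and $|\tilde s|\le|s|+1$, and the argument of $F$ equals
\[
(\tilde s+Ux)^\top(I+Uxx^\top U)^{-1}(\tilde s+Ux).
\]
So the chain rule applies as before. The case $j=0$ is symmetric.

Now \eqref{eq:g''}--\eqref{eq:mixed} and Lemma~\ref{lem:small}(i) give
\[
|g''(\tau)|\le C\eta\,\E\omega^3(1+Q_{n-2})^9\le C\eta.
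\]

Finally, $g(0)=\E F(|\sum_i\vp_iw_i|^2)$, where $w_i:=W_n^{-1/2}X_i$ and the $\vp_i$'s are independent Rademacher r.v.'s, independent of the sample. Given the sample, replace the $\vp_i$'s one at a time by independent standard normal r.v.'s. The first three moments agree, the fourth derivatives of $z\mapsto F(|z|^2)$ are at most $C(1+|z|)^{10}$, and $\sum_i|w_i|^2\le d$. So the total error is at most $C\E\sum_i|w_i|^4=CL\le C\eta$.

The resulting normal vector has conditional covariance matrix $I-\rho W_n^{-1}$. Replacing this matrix by $I$ changes the expectation by at most $C\rho\E\omega\le C\eta^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Assume \eqref{eq:small}, and let $\xi:=\min(\zeta,\K)$. Fix a smooth function $\psi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $K\ge1$, and let $F(x)$ be either $x$ or $(x-d)^2$. Write $F=F_1+F_2$, where $F_1(x):=F(x)\psi(x/K)$.

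The function $F_1$ is smooth and compactly supported, so that $|\E F_1(R_n^2)-\E F_1(\chi_d^2)|\le C_K\,\xi$. By Lemma~\ref{lem:small}(iv), replacing $R_n^2$ here by $Q_n$ costs at most $C_K\eta^2$. The function $F_2$ vanishes on $[0,K]$, and so $|F_2^{(j)}(x)|\le\frac CK(1+x)^3$ for $j\le6$. By Lemma~\ref{lem:upper}, $|\E F_2(Q_n)-\E F_2(\chi_d^2)|\le C\eta/K$.

Since $0\le D_n-(Q_n-d)\le d\eta^2\omega$, we conclude, using Lemma~\ref{lem:small}(i), that
\begin{equation}\label{eq:theta}
\Delta_n+|\E D_n^2-2d|\le\vartheta:=C_K(\xi+\eta^2)+C\eta/K.
\end{equation}

For $J\ge1$ one has $1+Q_{n-2}\le J+(1+Q_{n-2})^2/J$. Use this in the part of \eqref{eq:err2} that contains $\delta$. By \eqref{eq:key} and Lemma~\ref{lem:small}(i)--(ii),
\[
|\Err|\le C\big(J\Delta_n+\eta/J+\eta^2\big).
\]
By Lemma~\ref{lem:second} and \eqref{eq:theta}, $2L\le\vartheta+|\Err|$. So, by Lemma~\ref{lem:small}(iii),
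\[
\eta\le C(\Delta_n+L)\le JC_K(\xi+\eta^2)+C\Big(\frac JK+\frac1J\Big)\eta.
\]
Choose first $J$ and then $K$, depending only on $d$, so that the last term is at most $\eta/3$. Then choose $\eta_0\le\frac1{16}$ so that $JC_K\eta_0\le\frac13$. For $\eta\le\eta_0$ we obtain $\eta\le3JC_K\,\xi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bent-goetze}
Bentkus, V. and G\"otze, F. (1996). The Berry--Esseen bound for Student's statistic. \emph{Ann. Probab.} \textbf{24}, 491--503.

\bibitem{chist}
Chistyakov, G. P. and G\"otze, F. (2004). Limit distributions of Studentized means. \emph{Ann. Probab.} \textbf{32}, 28--77.

\bibitem{eaton}
Eaton, M. L. (1970). A note on symmetric Bernoulli random variables. \emph{Ann. Math. Statist.} \textbf{41}, 1223--1226.

\bibitem{eaton-efron}
Eaton, M. L. and Efron, B. (1970). Hotelling's $T^2$ test under symmetry conditions. \emph{J. Amer. Statist. Assoc.} \textbf{65}, 702--711.

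\bibitem{efron}
Efron, B. (1969). Student's $t$-test under symmetry conditions. \emph{J. Amer. Statist. Assoc.} \textbf{64}, 1278--1302.

\bibitem{gine-goetze}
Gin\'e, E. and G\"otze, F. (2004). On standard normal convergence of the multivariate Student $t$-statistic for symmetric random vectors. \emph{Electron. Comm. Probab.} \textbf{9}, 162--171.

\bibitem{ggm}
Gin\'e, E., G\"otze, F. and Mason, D. M. (1997). When is the Student $t$-statistic asymptotically standard normal? \emph{Ann. Probab.} \textbf{25}, 1514--1531.

\bibitem{hahn-klass}
Hahn, M. G. and Klass, M. J. (1980). Matrix normalization of sums of random vectors in the domain of attraction of the multivariate normal. \emph{Ann. Probab.} \textbf{8}, 262--280.

\bibitem{hall-wang}
Hall, P. and Wang, Q. (2004). Exact convergence rate and leading term in central limit theorem for Student's $t$ statistic. \emph{Ann. Probab.} \textbf{32}, 1419--1437.

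\bibitem{kent-tyler}
Kent, J. T. and Tyler, D. E. (1991). Redescending $M$-estimates of multivariate location and scatter. \emph{Ann. Statist.} \textbf{19}, 2102--2119.

\bibitem{logan}
Logan, B. F., Mallows, C. L., Rice, S. O. and Shepp, L. A. (1973). Limit distributions of self-normalized sums. \emph{Ann. Probab.} \textbf{1}, 788--809.

\bibitem{maller}
Maller, R. A. (1993). Quadratic negligibility and the asymptotic normality of operator normed sums. \emph{J. Multivariate Anal.} \textbf{44}, 191--219.

\bibitem{marts}
Martsynyuk, Yu. V. (2013). On the generalized domain of attraction of the multivariate normal law and asymptotic normality of the multivariate Student $t$-statistic. \emph{J. Multivariate Anal.} \textbf{114}, 402--411.

\bibitem{mason}
Mason, D. M. (2005). The asymptotic distribution of self-normalized triangular arrays. \emph{J. Theoret. Probab.} \textbf{18}, 853--870.

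\bibitem{pin94}
Pinelis, I. (1994). Extremal probabilistic problems and Hotelling's $T^2$ test under a symmetry condition. \emph{Ann. Statist.} \textbf{22}, 357--368.

\bibitem{asymm}
Pinelis, I. (2007). Exact inequalities for sums of asymmetric random variables, with applications. \emph{Probab. Theory Related Fields} \textbf{139}, 605--635.

\bibitem{sepanski}
Sepanski, S. J. (1996). Asymptotics for multivariate $t$-statistic for random vectors in the generalized domain of attraction of the multivariate normal law. \emph{Statist. Probab. Lett.} \textbf{30}, 179--188.

\bibitem{vmk}
Vu, H. T. V., Maller, R. A. and Klass, M. J. (1996). On the Studentisation of random vectors. \emph{J. Multivariate Anal.} \textbf{57}, 142--155.

\end{thebibliography}

\end{document}
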